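# Spin Foam Vertices and Regge Calculus: Beyond the 4-Simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large spin limit of the SU(2) and EPRL–KKL vertex amplitudes on graphs of arbitrary valence, and reduce it to a rigidity problem. We show that large boosts do not contribute unless a signed sum of areas vanishes, and that the Hessian is non-degenerate at every convex 4-polytope. This proves Regge asymptotics, with an error term, for all simple polytopes and for generic simplicial ones, in both signatures. We also show that Regge asymptotics is false in general. The Regge term of the regular 16-cell is subleading, and for other convex polytopes it is subleading by arbitrarily high powers of the spins.

## 1 Introduction

The main evidence that spin foam models describe gravity comes from their large spin limit. Spin networks quantize twisted geometries, which are more general than Regge geometries, yet the amplitude of a 4-simplex oscillates with the Regge action [2, 3, 4]. A dynamics for all spin networks requires vertices of arbitrary valence, such as those of the EPRL–KKL model [5, 6]. In their review of discrete geometries in loop quantum gravity, Dupuis, Ryan and Speziale [1] noted that the asymptotics of these vertices had not been studied.

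Much has since been learned about the critical points. After work on hypercuboids [7], general graphs were treated by Donà, Fanizza, Sarno and Speziale [8] for SU(2), and by Donà and Speziale [9] for the Lorentzian model. They found that the critical data include conformal twisted geometries. Several pairs of critical points can also occur, related to non-convex polytopes [9, 10]. The rigidity of convex polytopes was brought into this discussion in [11].

To turn such an analysis into an asymptotic formula one must find all critical points, show that their Hessians are non-degenerate, and exclude contributions from infinity in SL(2,ℂ). Kamiński and Sahlmann [12] proved non-degeneracy for the 4-simplex, and listed the last problem as open even there. To our knowledge, these steps have not been completed for any general class of polytopes.

Our first goal is to complete them for the two classes that are generic, namely simple polytopes (generic facets) and generic simplicial polytopes (generic vertices). Our second goal is to show that some restriction on the polytope is necessary.

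Section 2 contains the analytic part, valid on any 3-link-connected graph. We exclude large boosts under an explicit condition on the areas, and compute the kernel of the Hessian. In Section 3 we identify the critical points with the isometric realizations of the boundary of a polytope in ℂ⁴. Theorems of rigidity theory then give the asymptotic formulas. In Section 4 we exhibit convex polytopes whose boundary can be folded into a flexible shape. A positivity argument shows that their amplitude exceeds the Regge term by a power of the spins.

## 2 Vertex amplitudes on arbitrary graphs

### 2.1 Definitions and statement

Let $\Gamma$ be a graph with $N$ nodes and $L$ oriented links $l=(ab)$, which cannot be disconnected by removing two links. The boundary data are areas $A_l=A_{ab}=A_{ba}>0$ and unit vectors $n_{ab}\in\mathbb R^3$ satisfying closure,
$$\sum_b A_{ab}\,n_{ab}=0\qquad\text{for all }a. \tag{2.1}$$
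We take integer spins with $|j_l-\lambda A_l|\le D$, where $D$ is fixed and $\lambda\to\infty$. The offset is needed because the areas of a polytope are usually incommensurable.

Write $\hat n=n\cdot\vec\sigma$. On each link choose unit spinors with $\hat n_{ba}\xi=\xi$ and $\hat n_{ab}\eta=-\eta$. In the representation $(\gamma j,j)$ of SL(2,ℂ), the coherent state $F_\xi$ transforms as
$$(hF_\xi)(z)=\sqrt{2j+1}\,\langle z|h|\xi\rangle^{2j}\,\|h^\dagger z\|^{2i\gamma j-2j-2}.$$
The link factor is [4, 9]
$$K_l(h)=\langle F_\eta,hF_\xi\rangle=(2j+1)\int_{\mathbb{CP}^1}dz\left[\frac{\langle\eta|z\rangle\langle z|h|\xi\rangle}{\|h^\dagger z\|}\right]^{2j}\|h^\dagger z\|^{2i\gamma j-2}, \tag{2.2}$$
with $\|z\|=1$ and $dz$ the invariant probability measure. For $h\in\mathrm{SU}(2)$ it equals $\langle\eta|h|\xi\rangle^{2j}$. The vertex amplitude is
$$\mathcal A_G=\int_{G^{N-1}}\prod_{a\ge2}dg_a\prod_l K_l(h_l),\qquad h_l=g_a^{-1}g_b,\quad g_1=1. \tag{2.3}$$

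We treat two groups together, and write $d$ for the real dimension of $G$.

- $G=\mathrm{SO}(3)=\mathrm{SU}(2)/\pm1$, with $d=3$, gives the vertex of SU(2) BF theory.
- $G=\mathrm{SO}(3,\mathbb C)=\mathrm{SL}(2,\mathbb C)/\pm1$, with $d=6$, gives the Lorentzian EPRL–KKL vertex.

The Euclidean EPRL–KKL vertex with $\gamma<1$ is the product of two SU(2) vertices with spins $(1\pm\gamma)j_l/2$. It is therefore covered whenever these spins are integers.

A *solution* is a point of $G^{N-1}$ satisfying the gluing equations
$$g_a\hat n_{ab}g_a^{-1}=-g_b\hat n_{ba}g_b^{-1}. \tag{2.4}$$
Equivalently, each $h_l$ lies in the linear space $\Lambda_l=\{h:\hat n_{ab}h+h\hat n_{ba}=0\}$. Let $J$ be the antilinear structure map of SU(2). In the bases $(\eta,J\eta)$ and $(\xi,J\xi)$ write
$$h_l=\begin{pmatrix}\mu&\beta\\ \kappa&\nu\end{pmatrix},$$
so that $\Lambda_l$ is given by $\beta=\kappa=0$. A solution defines complex angles through $\mu_l=\pm e^{i\vartheta_l/2}$, and a phase
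$$S(g)=\sum_l j_l\,(\operatorname{Re}\vartheta_l-\gamma\operatorname{Im}\vartheta_l). \tag{2.5}$$

We call a solution *rigid* if the linearization of (2.4) has only the zero solution. Rigid solutions are isolated. The *contribution* of an isolated solution is the integral (2.3) with a smooth cutoff of small support, equal to one near that solution.

A *cut* is the set of links joining a proper non-empty set of nodes to its complement. We call the data *non-resonant* if $\sum_{l\in\text{cut}}\pm A_l\neq0$ for every cut and every choice of signs.

**Result 1.**

*(a) A rigid solution $g$ contributes*
$$\lambda^{-d(N-1)/2}\,e^{iS(g)}\big(C_g+O(\lambda^{-1})\big),$$
*where $C_g\ne0$ is independent of $\lambda$ and of the offsets of the spins.*

*(b) For non-resonant data there are finitely many solutions, and $\mathcal A_G$ is the sum of their contributions up to $O(e^{-c\lambda})$, with $c>0$.*

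### 2.2 Large boosts

Let $\|h\|$ be the operator norm. Put $e^r=\|h\|^2$ and $\Xi(h)=r/\sinh r$. Kamiński [13, Theorem 2] proved that on a 3-link-connected graph the function $\prod_l(\cosh r_l)^{-1+1/(2L)}$ is integrable. In particular,
$$\int_{G^{N-1}}\prod_l\Xi(h_l)<\infty. \tag{2.6}$$
We need a bound on the link factor that is uniform in both the spin and the boost.

**Lemma 1.** *One has $|K_l(h)|\le(2j+1)\,\Xi(h)$. For every $\epsilon>0$ there is $c>0$ such that*
$$|K_l(h)|\le(2j+1)^2e^{-cj}\,\Xi(h)\qquad\text{whenever}\quad \operatorname{dist}(h/\|h\|,\Lambda_l)\ge\epsilon .$$

*Proof.* Write $h=U\operatorname{diag}(e^{r/2},e^{-r/2})V$ with $U,V\in\mathrm{SU}(2)$, and $z=U(\sqrt t\,e^{i\phi},\sqrt{1-t})$. Then $dz=dt\,d\phi/2\pi$ and $\|h^\dagger z\|^2=te^r+(1-t)e^{-r}$, so that $\int dz\,\|h^\dagger z\|^{-2}=\Xi(h)$. The bracket in (2.2) has modulus at most one, which gives the first bound.

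Next put
$$s=\frac{te^r}{\|h^\dagger z\|^2},\qquad p=|(U^\dagger\eta)_1|^2,\qquad q=|(V\xi)_1|^2 .$$
Expanding the two scalar products in (2.2) binomially and integrating over $\phi$ gives
$$|K_l(h)|\le(2j+1)\int_0^1\frac{dt}{\|h^\dagger z\|^2}\sum_{k=0}^{2j}\sqrt{b_k(p)\,b_k(t)\,b_k(s)\,b_k(q)},$$
where $b_k(x)=\binom{2j}{k}x^k(1-x)^{2j-k}$. Hoeffding's inequality gives $b_k(x)\le e^{-4j(x-k/2j)^2}$. Each square root is therefore at most $e^{-j\Delta^2}$, where $\Delta$ is the diameter of the set $\{p,t,s,q\}$.

By compactness, it suffices to prove the second bound for $h/\|h\|$ near a fixed limit point $M\notin\Lambda_l$.

If $M$ is unitary, then $|\langle\eta|M|\xi\rangle|<1$. The bracket in (2.2) is then uniformly smaller than one for $h$ near $M$.

If $M$ is not unitary, we claim that $\Delta$ is bounded below near $M$. Otherwise a limit gives $M=U\operatorname{diag}(1,e^{-r})V$ with $r\in(0,\infty]$ and $p=t=s=q$. The identity $t(1-s)=e^{-2r}s(1-t)$ forces this common value to be 0 or 1. Then $U^\dagger\eta$ and $V\xi$ are multiples of the same basis vector, so $M\in\Lambda_l$, a contradiction. ∎

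An *approximate solution* is a sequence in $G^{N-1}$ along which $\operatorname{dist}(h_l/\|h_l\|,\Lambda_l)\to0$ for all $l$. The orientation of a link is immaterial here, because the adjugate map exchanges the two versions of $\Lambda_l$. Note also that if $M\in\Lambda_{ab}$ has rank one, its image is an eigenline of $\hat n_{ab}$ and its kernel is an eigenline of $\hat n_{ba}$.

**Lemma 2.** *Every approximate solution is bounded if either*

*(i) the data are non-resonant, or*

*(ii) every link lies in a triangle of $\Gamma$ in which the two normals at each corner are not parallel.*

*Proof.* Suppose that some $h_l$ is unbounded. Let $W$ be the set of all nodes in case (i), and the triangle containing $l$ in case (ii). Pass to a subsequence along which one pair $a_0,b_0\in W$ maximizes $\|g_a^{-1}g_b\|$ over $W$, and this maximum diverges. Translate so that $g_{a_0}=1$.

Along a further subsequence, $g_a$ converges for $a$ in a subset $C\subset W$. For $b\in W\setminus C$ we have $\|g_b\|\to\infty$ and $g_b/\|g_b\|\to M_b$, a matrix of rank one.

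All the $M_b$ have the same image $\omega$ as $M_{b_0}$. Otherwise $\operatorname{adj}(M_b)M_{b_0}\neq0$, so $\|g_b^{-1}g_{b_0}\|\ge c\|g_b\|\|g_{b_0}\|$, contradicting maximality.

For $a\in C$ let $B_{ab}=\lim g_a\hat n_{ab}g_a^{-1}$. On a link inside $C$ we have $B_{ab}=-B_{ba}$. On a link from $a\in C$ to $b\in W\setminus C$ we have $(\lim g_a)^{-1}M_b\in\Lambda_{ab}$. Hence $\omega$ is an eigenline of $B_{ab}$, with eigenvalue $\pm1$.

In case (i), sum the closure relations $\sum_bA_{ab}B_{ab}=0$ over $a\in C$. The links inside $C$ cancel. Applying what remains to $\omega$ gives $\sum\pm A_l=0$ on the cut defined by $C$, a contradiction.

In case (ii), we may assume $C=\{a_0\}$, after exchanging $a_0$ and $b_0$ if necessary. The two normals at $a_0$ then share an eigenline. They are therefore parallel, again a contradiction. ∎

Condition (i) is analogous to the absence of the zero-sum edge cycles that Gallet, Grasegger, Legerský and Schicho [14] found in flexible polyhedra in ℝ³.

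*Proof of Result 1(b).* The solutions in $\mathrm{SL}(2,\mathbb C)^{N-1}$ form a complex affine variety. By Lemma 2 it is bounded, hence finite.

Fix an open neighbourhood of the solutions. There is $\epsilon>0$ such that, at every point outside it, some link has $\operatorname{dist}(h_l/\|h_l\|,\Lambda_l)\ge\epsilon$. Otherwise there would be an approximate solution outside the neighbourhood, and by Lemma 2 it would accumulate at a solution. Lemma 1 and (2.6) now bound the integral over the outside by $O(e^{-c\lambda})$. ∎

The same proof applies under condition (ii).

### 2.3 The Hessian

For $h\in\Lambda_l$, the bracket in (2.2) has modulus one only at $z=\eta$. Near a solution we may therefore restrict to $z\propto\eta+\zeta J\eta$ with $\zeta$ small, at an exponentially small cost. Put $u=\mu+\bar\zeta\kappa$ and $v=\beta+\bar\zeta\nu$. Then $\|h^\dagger z\|^2=(|u|^2+|v|^2)/(1+|\zeta|^2)$, and the integrand of (2.2) is $\|h^\dagger z\|^{-2}e^{js_l}$ with
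$$s_l=2i\operatorname{Im}\big[(1+i\gamma)\log u\big]-(1+i\gamma)\log(1+|\zeta|^2)-(1-i\gamma)\log\big(1+|v/u|^2\big). \tag{2.7}$$
Thus $\operatorname{Re}s_l\le0$. At a solution with $\zeta=0$ we have $s_l=i(\operatorname{Re}\vartheta_l-\gamma\operatorname{Im}\vartheta_l)$.

**Lemma 3.** *Every solution, with all $\zeta_l=0$, is a critical point of $\mathcal S=\sum_lA_ls_l$. The kernel of the Hessian $H$ is the complex span of the real tangent vectors with $\delta\zeta_l=\delta\beta_l=\delta\kappa_l=0$ for all $l$. These are the solutions of the linearized equations (2.4).*

*Proof.* Under $\delta g_a=g_aY_a$ one has, at any point near the solution,
$$\delta\log\mu_l=\tfrac12\operatorname{tr}(Y_a\hat n_{ab})+\tfrac12\operatorname{tr}(Y_b\hat n_{ba})+\frac{\beta\,\langle J\xi|Y_b|\xi\rangle-\kappa\,\langle\eta|Y_a|J\eta\rangle}{\mu}.$$
The traces cancel in $\sum_lA_l\,\delta\log\mu_l$, by closure. The differential of $\sum_lA_l\log\mu_l$ is therefore linear in the $\beta_l$ and $\kappa_l$. Up to terms of third order,
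$$\mathcal S=2i\operatorname{Im}\Big[(1+i\gamma)\sum_lA_l\Big(\log\mu+\frac{\bar\zeta\kappa}{\mu}\Big)\Big]-\sum_lA_l\Big[(1+i\gamma)|\zeta|^2+(1-i\gamma)\frac{|\beta+\bar\zeta\nu|^2}{|\mu|^2}\Big].$$
Hence the solution is critical, and every vector with $\delta\zeta=\delta\beta=\delta\kappa=0$ lies in $\ker H$.

For the converse we use an observation from [12]. If $HX=0$, then $\bar X^T(\operatorname{Re}H)X=0$. Since $\operatorname{Re}H\le0$, both $\operatorname{Re}H$ and $\operatorname{Im}H$ annihilate $X$, so we may take $X$ real. The vanishing of $\operatorname{Re}H(X,X)$ gives $\delta\zeta_l=\delta\beta_l=0$. Pairing $X$ with an arbitrary variation of $\zeta_l$ then gives $\delta\kappa_l=0$. ∎

*Proof of Result 1(a).* At a rigid solution $H$ is non-degenerate. Write
$$e^{\sum j_ls_l}=e^{\lambda\mathcal S}\,e^{\sum(j_l-\lambda A_l)s_l}.$$
The second factor has derivatives bounded uniformly in $\lambda$. The stationary phase theorem for complex phases [15, Theorem 7.7.5] therefore applies, in $n=d(N-1)+2L$ real variables. The prefactor $\prod_l(2j_l+1)$ compensates the $2L$ variables $\zeta_l$, and we obtain the claim with
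$$C_g=(2\pi)^{n/2}\,\varrho(g)\,\det(-H)^{-1/2}\prod_l2A_l .$$
Here $\varrho(g)>0$ is the density of $\prod dg_a\prod\|h_l^\dagger z_l\|^{-2}dz_l$ at the critical point. ∎

## 3 Convex polytopes and Regge calculus

### 3.1 Solutions as isometric realizations

Equip $\mathbb C^4=\mathbb Ce_0\oplus\mathbb C^3$ with the standard bilinear form. It contains both $\mathbb R^4$ and Minkowski space $i\mathbb Re_0\oplus\mathbb R^3$. Let $P$ be a convex 4-polytope in $\mathbb R^4$, or one in Minkowski space with spacelike facets. In the second case we always take $G=\mathrm{SO}(3,\mathbb C)$.

The nodes and links of $\Gamma$ are the facets and 2-faces of $P$. This graph is 4-connected by Balinski's theorem. Identify each facet, compatibly with the orientation of $\partial P$, with a polyhedron $P_a\subset\mathbb R^3$. The areas and outward normals of the $P_a$ are the boundary data.

For $l=(ab)$ let $\varphi_l$ be the orientation-preserving isometry of $\mathbb R^3$ that glues the face of $P_b$ to the face of $P_a$. Its linear part sends $n_{ba}$ to $-n_{ab}$. We fix the phases of the spinors by requiring an SU(2) lift of this rotation to send $\xi$ to $\eta$. Other choices change $\mathcal A_G$ by an overall phase.

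A *realization* is a map $\partial P\to\mathbb C^4$ that is affine and isometric on each facet. It need not be injective. An *infinitesimal flex* assigns an infinitesimal isometry to each realized facet, so that neighbours agree on their common face. It is trivial if all these isometries coincide.

**Lemma 4.** *Solutions in $\mathrm{SO}(3,\mathbb C)$ correspond bijectively to realizations modulo $\mathrm{SO}(4,\mathbb C)\ltimes\mathbb C^4$, and $\vartheta_l$ are the exterior dihedral angles of the realization. Solutions in $\mathrm{SO}(3)$ correspond to realizations in $\mathbb R^4$. Linearized solutions correspond to infinitesimal flexes modulo trivial ones.*

*Proof.* On each facet, a realization extends uniquely to an element $T_a\in\mathrm{SO}(4,\mathbb C)\ltimes\mathbb C^4$ that carries $P_a$ to its realized position. The maps $T_a^{-1}T_b$ and $\varphi_l$ agree on the common face. Hence
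$$T_a^{-1}T_b=\varphi_l\,R_l(\vartheta_l), \tag{3.1}$$
where $R_l(\vartheta)$ fixes that face pointwise and sends $e_0$ to $\cos\vartheta\,e_0-\sin\vartheta\,n_{ba}$.

Conversely, angles $\vartheta_l$ come from a realization exactly when the right-hand sides of (3.1) multiply to the identity around every cycle of $\Gamma$. It suffices to check the cycles around the edges of $P$. Indeed, they bound the 2-faces of the dual polytope, whose 2-skeleton is simply connected. The product around an edge fixes that edge pointwise, for any angles. It is thus trivial exactly when its linear part is, and this linear part stabilizes a unit vector.

Let $\pi:\mathrm{SO}(4,\mathbb C)\to\mathrm{SO}(3,\mathbb C)$ be the chiral projection that sends the linear part of $R_l(\vartheta)$ to $e^{i\vartheta\hat n_{ba}/2}$. We extend it to affine maps through their linear parts. It is the identity on the stabilizer of $e_0$. By conjugation, it is an isomorphism on the stabilizer of every unit vector.

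The product around an edge is therefore trivial exactly when its image under $\pi$ is trivial. Now $\pi(\varphi_lR_l(\vartheta))$ is the element of $\Lambda_l$ with $\mu=\pm e^{i\vartheta/2}$, and every group element in $\Lambda_l$ has this form. So the angles come from a realization exactly when they come from a solution, and then $g_a=\pi(T_1^{-1}T_a)$.

Real angles give the real case. The two systems of equations for the angles are related by isomorphisms of Lie groups, so their linearizations also agree. ∎

The polytope $P$ is itself a realization, and reflection changes the sign of every angle. We write $\pm S_P$ for the corresponding phases (2.5).

For Euclidean $P$, the $\vartheta_l$ are the usual exterior dihedral angles $\theta_l$. For Lorentzian $P$, we have $\vartheta_l=i\Theta_l$ if the two outward normals have the same time orientation (a thick wedge), and $\vartheta_l=\pi+i\Theta_l$ otherwise (a thin wedge). Here $\Theta_l$ is the boost angle, negative on thick wedges and positive on thin ones. Thus
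$$S_P=\sum_lj_l\theta_l\qquad\text{or}\qquad S_P=\pi\sum_{l\ \mathrm{thin}}j_l-\gamma\sum_lj_l\Theta_l .$$
These are the Regge actions of $P$, in the form known for the 4-simplex [3, 4].

### 3.2 Asymptotic formulas

We call a simplicial polytope *generic* if the coordinates of its vertices are algebraically independent over ℚ. This excludes a set of measure zero. A *missing tetrahedron* is a set of four vertices that is not a facet, although all its triples are faces. Cutting along all $k$ missing tetrahedra splits the polytope into $k+1$ convex simplicial pieces. These are arranged in a tree and have no missing tetrahedra.

**Result 2.** *Let $P$ be a convex 4-polytope, Euclidean or Lorentzian with spacelike facets.*

*(a) The two solutions given by $P$ and its mirror image are rigid, so their Hessians are non-degenerate. Moreover, $P$ has non-resonant projective images arbitrarily close to it.*

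*(b) If every edge of $P$ lies in exactly three facets, in particular if $P$ is simple, then*
$$\mathcal A_G=\lambda^{-d(N-1)/2}\Big(C_+e^{iS_P}+C_-e^{-iS_P}+O(\lambda^{-1})\Big),\qquad C_\pm\ne0. \tag{3.2}$$
*This remains true if the areas are replaced by any positive solution of (2.1) with the same normals.*

*(c) If $P$ is simplicial and generic, with $k$ missing tetrahedra, then*
$$\mathcal A_G=\lambda^{-d(N-1)/2}\Big(\sum_{P'}C_{P'}\,e^{iS_{P'}}+O(\lambda^{-1})\Big),\qquad C_{P'}\neq0 .$$
*The sum runs over the $2^{k+1}$ realizations $P'$ obtained by reflecting the pieces of $P$, and $S_{P'}$ is the phase (2.5) of $P'$. In particular, (3.2) holds when $k=0$.*

Part (b) covers the hypercube, the 24-cell and the 120-cell. Its last sentence covers the conformal twisted geometries of [7, 8, 9] that have the normals of such a polytope.

**Proof of (a).** Whiteley [16] proved that the edges of a convex polytope of dimension at least three, together with diagonals triangulating each 2-face, form an infinitesimally rigid framework. The flex equations for the vertices are linear:
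$$(\delta p_i-\delta p_k)\cdot(p_i-p_k)=0 .$$
The theorem therefore extends to complex velocities. It also extends to Minkowski signature, by absorbing a factor $i$ into the time components of the velocities.

An infinitesimal flex of $\partial P$ thus moves all vertices by one infinitesimal isometry. Two infinitesimal isometries that agree on a hyperplane are equal, so the flex is trivial. Lemmas 3 and 4 give the first claim.

For the second claim, note that distinct 2-faces span distinct planes. After a small generic projective transformation, no two of them are parallel. Now vary the ambient metric, which is equivalent to applying a linear map.

Each $A_l^2$ is a multiple of the determinant of the metric restricted to the plane of $l$. This is a quadratic form of rank three in the entries of the metric, so it is irreducible. Non-parallel planes give non-proportional forms. Analytic continuation around $\{A_l^2=0\}$ thus changes the sign of $A_l$ alone. No signed sum of areas can then vanish identically, and almost every nearby metric is non-resonant. ∎

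**Proof of (b).** The three facets around an edge form a triangle of $\Gamma$, and adjacent faces of a convex polyhedron are not parallel. Condition (ii) of Lemma 2 therefore holds, whatever the areas. By part (a) and Section 2, it remains to show that there are only two solutions.

Take an edge, with unit vector $e$. In the three faces containing it, let $u_1,u_2,u_3$ be the inward unit vectors orthogonal to $e$. In $P$ the vectors $e,u_1,u_2,u_3$ form a basis. Each of their scalar products is measured inside a single facet, so their Gram matrix is the same in every realization. On these three facets, a realization therefore agrees with one isometry of $\mathbb C^4$.

Two adjacent facets span $\mathbb C^4$. Each face thus determines a unique isometry, and faces sharing an edge determine the same one. Any two faces are joined by a chain of faces sharing edges. Hence every realization is the restriction of one global isometry, which either preserves or reverses orientation. ∎

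**Proof of (c).** First, the data are non-resonant. The product of all the signed sums is a polynomial in the vertex coordinates with rational coefficients. By (a) it does not vanish identically, so it is non-zero for generic $P$.

A realization is now a placement of the vertices in $\mathbb C^4$ with the same squared edge lengths as $P$. We use two theorems.

- A 5-connected graph of a triangulated connected 3-manifold is generically globally rigid in $\mathbb R^4$ (Cruickshank, Jackson and Tanigawa [17]).
- Such a graph is then generically globally rigid in $\mathbb C^4$ (Gortler and Thurston [18]). This means that a generic complex placement is determined by its squared edge lengths, up to isometry.

Consider one piece of $P$. Suppose that a set of at most four vertices disconnects its graph. By Alexander duality, the subcomplex induced on this set has non-zero second cohomology. The set is then a missing tetrahedron, and the piece has none. So each piece is either a simplex or has a 5-connected graph. In both cases every realization moves it by an isometry.

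Adjacent pieces share a tetrahedron, whose hyperplane is non-null by genericity. Their isometries are therefore equal or differ by the reflection in this hyperplane. Since the pieces form a tree, there are exactly $2^{k+1}$ realizations, labelled by the orientations of the pieces. They all lie in the same real space as $P$.

Each of these realizations is rigid. Indeed, by Whiteley's theorem a flex moves each piece by an infinitesimal isometry, and those of adjacent pieces agree on a hyperplane. Result 1 completes the proof. ∎

## 4 Flexible boundaries and the failure of Regge asymptotics

By Result 2(a), every convex polytope contributes its Regge term at order $\lambda^{-d(N-1)/2}$. We now show that this term need not dominate.

Let $m\ge4$. Let $P(m,\tau)$ be the convex hull of
$$x^\pm=\pm\tau e_0,\qquad y^\pm=\pm e_1,\qquad w_k=\cos\tfrac{2\pi k}{m}\,e_2+\sin\tfrac{2\pi k}{m}\,e_3\quad(k=1,\dots,m).$$
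Its $N=4m$ facets are the tetrahedra $\{x^\pm,y^\pm,w_k,w_{k+1}\}$. For $\tau=1$ it is Euclidean, and $P(4,1)$ is the regular 16-cell. For $\tau=i/2$ it is Lorentzian. Its facets are then spacelike, because their normals are proportional to vectors of squared norm $-3+\cos^{-2}(\pi/m)<0$.

**Result 3.** *Let $\tau\in\{1,i/2\}$, and give equal spins to faces exchanged by the reflection $x^+\leftrightarrow x^-$. There is $c>0$ such that, for all large $\lambda$, the amplitude of $P(m,\tau)$ satisfies*
$$|\mathcal A_G|\ \ge\ c\,\lambda^{d(m-3)/6}\,\lambda^{-d(N-1)/2}.$$

For the regular 16-cell with all spins equal to $j$, the SU(2) amplitude is thus at least $cj^{-22}$, while its Regge term is of order $j^{-45/2}$. In the Lorentzian model the corresponding orders are $j^{-44}$ and $j^{-45}$.

A lower bound requires control of cancellations between critical points. We obtain it from a positivity property, which lets us work near a single critical point of our choice.

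### 4.1 Reflection positivity

Let $\mathcal N$ be the set of facets containing $x^+$, and let $\bar a$ be the mirror image of $a\in\mathcal N$. We may take $P_{\bar a}=-P_a$, which reverses all normals and replaces the spinors by their images under $J$.

The representation $(\gamma j,j)$ has an antiunitary intertwiner that acts as $J$ on the spin $j$ subspace, up to a phase [4]. Mirror links therefore carry complex conjugate factors. The link $(\bar aa)$ carries $\langle g_{\bar a}F_a,g_aF_a\rangle$, where $F_a$ is the coherent state with normal $n_{a\bar a}$.

Let $f(g)$ be the product of the factors $K_l$ over the links inside $\mathcal N$, and write $g'_a=g_{\bar a}$. For left-invariant functions $\psi,\psi'$ on $G^{\mathcal N}$ bounded by a multiple of $|f|$, define
$$Q(\psi',\psi)=\int_{(G^{\mathcal N}\times G^{\mathcal N})/G}dg'\,dg\ \overline{\psi'(g')}\,\psi(g)\prod_{a\in\mathcal N}\int dz_a\,\overline{(g'_aF_a)(z_a)}\,(g_aF_a)(z_a).$$
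This converges absolutely by (2.6), and $\mathcal A_G=Q(f,f)$ up to a phase.

The form $Q$ is positive semi-definite. To see this, put
$$\Psi(z)=\int_{G^{\mathcal N}} dg\,\psi(g)\prod_a(g_aF_a)(z_a).$$
For $G=\mathrm{SO}(3)$, $Q$ is the $L^2$ scalar product of $\Psi'$ and $\Psi$. The group $\mathrm{SO}(3,\mathbb C)$ acts simply transitively on triples of distinct points of $\mathbb{CP}^1$. In that case we fix the overall symmetry by freezing three of the $z_a$ instead of one group element. Then $Q$ is a positive multiple of the scalar product of $\Psi'$ and $\Psi$ in the remaining $z_a$.

For every bounded invariant cutoff $\chi$, the Cauchy–Schwarz inequality now gives
$$|\mathcal A_G|\;Q(\chi f,\chi f)\ \ge\ |Q(\chi f,f)|^2. \tag{4.1}$$

### 4.2 A family of folded realizations

Place both $x^\pm$ at $x=\tau e_0$, and both $y^\pm$ at $y=e_1$. The conditions
$$(w_k-x)^2=1+\tau^2,\qquad (w_k-y)^2=2$$
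put the $w_k$ on a 2-sphere in a hyperplane $\Pi$. This hyperplane contains neither $x$ nor $y$. The centre $o$ of the sphere lies on the line $xy$, so it is not in the plane of $e_2,e_3$.

The remaining conditions say that the $w_k$ form a closed polygon on this sphere with given sides. Dimensions below are real for $G=\mathrm{SO}(3)$ and complex for $G=\mathrm{SO}(3,\mathbb C)$.

At the original regular polygon, these $m$ conditions have independent differentials. Indeed, a linear dependence with coefficients $c_k$ would make
$$c_{k-1}(w_k-w_{k-1})+c_k(w_k-w_{k+1})$$
a multiple of $w_k-o$. The first vector lies in the plane of $e_2,e_3$ and the second does not, so all $c_k$ vanish.

The nearby polygons therefore form a manifold of dimension $m$. The planar ones among them are equilateral and inscribed in a circle, hence regular, and they form a single three-dimensional orbit of rotations. Since $m\ge4$, we can choose a non-planar polygon arbitrarily close to the regular one.

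This polygon and its neighbours give a manifold $\mathcal M$ of solutions, of real dimension $d(m-3)/3$ modulo $G$. On $\mathcal M$, the facets $a$ and $\bar a$ have the same image. The linear parts of $T_{\bar a}$ and $T_a$ therefore differ by $-1$, and $\pi(-1)=1$ gives $g'=g$. Let $(g^*,g^*)$ be the chosen point. Let $\chi\ge0$ be a smooth invariant cutoff with $\chi(g^*)>0$, supported close to $g^*$ modulo $G$.

**All solutions with $g'\in\operatorname{supp}\chi$ lie on $\mathcal M$.** The half of the boundary containing $x^-$ includes every vertex except $x^+$, and its position is determined by $g'$. So in such a realization the points $x^-,w_1,\dots,w_m$ affinely span $\mathbb C^4$, and so do $y^+,w_1,\dots,w_m$.

The vertices $y^\pm$ have equal squared distances to the first set. The difference of the squared distances to $y^+$ and $y^-$ is an affine function, so it vanishes identically and $y^+=y^-$. The second set gives $x^+=x^-$ in the same way.

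**The kernel of the Hessian is tangent to $\mathcal M$.** An infinitesimal flex at a point of $\mathcal M$ satisfies $(\delta x^+-\delta x^-)\cdot(x-p)=0$ for $p=y,w_1,\dots,w_m$. Hence $\delta x^+=\delta x^-$, and likewise $\delta y^+=\delta y^-$. Up to a trivial flex, what remains is an infinitesimal deformation of the polygon. This is tangent to $\mathcal M$ because the side conditions are independent. Lemmas 3 and 4 give the claim.

**Large boosts do not contribute.** These data are resonant, so we argue directly. Consider an approximate solution with $g'$ converging in the support of $\chi$, and suppose that $\|g_a\|\to\infty$ for some $a\in\mathcal N$. Pass to a subsequence as in Lemma 2, so that $g_a/\|g_a\|\to M_a$.

The link $(\bar aa)$ shows that $\ker M_a$ is an eigenline of $\hat n_{a\bar a}$. It also shows that $\omega=\operatorname{im}M_a$ is an eigenline of $B_a=\lim g_{\bar a}\hat n_{\bar aa}g_{\bar a}^{-1}$.

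Let $b\in\mathcal N$ be adjacent to $a$. Suppose that $g_b$ stays bounded, or that $\operatorname{im}M_b\ne\omega$. Then the normalized limit of $g_b^{-1}g_a$ has kernel $\ker M_a$, which is thus also an eigenline of $\hat n_{ab}$. This is impossible, since no two faces of a tetrahedron are parallel.

By connectedness, all the $B_a$ share the eigenline $\omega$. Hence $\tfrac12\operatorname{tr}(B_aB_b)=\pm1$ for all $a,b\in\mathcal N$.

At $g^*$, however, $B_a$ is the chiral part of the unit bivector of the face $(\bar aa)$, up to sign. For the faces $\{y,w_{k-1},w_k\}$ and $\{y,w_k,w_{k+1}\}$, the half-trace is therefore $\pm$ the cosine of the angle between them. For the regular polygon these are adjacent lateral faces of a pyramid, so the cosine is not $\pm1$. By continuity this persists on the support of $\chi$, a contradiction.

### 4.3 The lower bound

By Lemma 1 and the preceding subsection, both $Q(\chi f,f)$ and $Q(\chi f,\chi f)$ localize on $\mathcal M$, up to exponentially small terms. On $\mathcal M$ the phases of mirror links cancel, and the links $(\bar aa)$ have $\mu=1$. So $e^{\sum j_ls_l}=1$ there.

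The Hessian is non-degenerate transversally to $\mathcal M$. Applying stationary phase in the transverse variables, uniformly along $\mathcal M$, gives
$$Q(\chi f,f)=\lambda^{-\alpha}\Big(\int_{\mathcal M}\chi\rho+O(\lambda^{-1})\Big),\qquad Q(\chi f,\chi f)=O(\lambda^{-\alpha}),$$
with $\alpha=d(N-1)/2-d(m-3)/6$. Here $\rho$ is a continuous, nowhere vanishing complex density that does not depend on $\chi$. If the support of $\chi$ is small enough, then $\int_{\mathcal M}\chi\rho\neq0$. Inequality (4.1) gives $|\mathcal A_G|\ge c\lambda^{-\alpha}$, which proves Result 3. ∎

## 5 Conclusions

Whether a spin foam vertex reproduces the Regge action of a convex polytope depends on the rigidity of its boundary. Infinitesimal rigidity always holds at the polytope itself, and guarantees that the Regge term is present. Global rigidity in ℂ⁴, together with the absence of solutions at infinity, makes it the only term. We have established both properties for all simple polytopes, and for generic simplicial polytopes without missing tetrahedra.

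Without global rigidity the conclusion can fail, even for a regular polytope whose boundary data are perfectly shape-matched. The polytopes $P(m,\tau)$ have no missing tetrahedra, so a generic perturbation of their vertices restores the two-term formula (3.2). The large spin limit is therefore not uniform on the space of convex polytopes.

Some questions remain open. We have not shown that $|C_+|=|C_-|$, which is needed to write (3.2) as a cosine. Result 1 does not evaluate the contribution of an isolated solution that is not rigid, and Result 3 is only a lower bound. Finally, all our statements concern a single vertex. The effect of the enhanced folded configurations on sums over spins is unknown.

## References

[1] Dupuis M., Ryan J.P., Speziale S., Discrete gravity models and loop quantum gravity: a short review, *SIGMA* **8** (2012), 052, arXiv:1204.5394.

[2] Barrett J.W., Dowdall R.J., Fairbairn W.J., Gomes H., Hellmann F., Asymptotic analysis of the EPRL four-simplex amplitude, *J. Math. Phys.* **50** (2009), 112504.

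[3] Barrett J.W., Fairbairn W.J., Hellmann F., Quantum gravity asymptotics from the SU(2) 15j symbol, *Internat. J. Modern Phys. A* **25** (2010), 2897–2916.

[4] Barrett J.W., Dowdall R.J., Fairbairn W.J., Hellmann F., Pereira R., Lorentzian spin foam amplitudes: graphical calculus and asymptotics, *Classical Quantum Gravity* **27** (2010), 165009.

[5] Engle J., Livine E., Pereira R., Rovelli C., LQG vertex with finite Immirzi parameter, *Nuclear Phys. B* **799** (2008), 136–149.

[6] Kamiński W., Kisielowski M., Lewandowski J., Spin-foams for all loop quantum gravity, *Classical Quantum Gravity* **27** (2010), 095006.

[7] Bahr B., Steinhaus S., Investigation of the spinfoam path integral with quantum cuboid intertwiners, *Phys. Rev. D* **93** (2016), 104029.

[8] Donà P., Fanizza M., Sarno G., Speziale S., SU(2) graph invariants, Regge actions and polytopes, arXiv:1708.01727.

[9] Donà P., Speziale S., Asymptotics of lowest unitary SL(2,ℂ) invariants on graphs, arXiv:2007.09089.

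[10] Bahr B., Non-convex 4d polytopes in spin foam models, arXiv:1812.10314.

[11] Simão J.D., Steinhaus S., Asymptotic analysis of spin-foams with time-like faces in a new parameterisation, arXiv:2106.15635.

[12] Kamiński W., Sahlmann H., The hessian in spin foam models, arXiv:1906.05258.

[13] Kamiński W., All 3-edge-connected relativistic BC and EPRL spin-networks are integrable, arXiv:1010.5384.

[14] Gallet M., Grasegger G., Legerský J., Schicho J., Zero-sum cycles in flexible polyhedra, *Bull. Lond. Math. Soc.* **54** (2022), 112–125.

[15] Hörmander L., *The analysis of linear partial differential operators I*, Springer, Berlin, 1983.

[16] Whiteley W., Infinitesimally rigid polyhedra. I. Statics of frameworks, *Trans. Amer. Math. Soc.* **285** (1984), 431–465.

[17] Cruickshank J., Jackson B., Tanigawa S., Global rigidity of triangulated manifolds, arXiv:2204.02503.

[18] Gortler S.J., Thurston D.P., Generic global rigidity in complex and pseudo-Euclidean spaces, arXiv:1212.6685.
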